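\documentclass[10pt]{amsart}
\usepackage[centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\CW}{\mathcal{CW}}
\newcommand{\SCW}{\mathcal{SCW}}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\OS}{\mathrm{OS}}
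\newcommand{\dX}{d_{\mathcal{X}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}

\title{A direct proof that adapted topologies agree in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartl, Beiglb\"ock, Pammer, Schrott and Zhang showed that the topologies of Aldous, Hoover--Keisler and Hellwig, the adapted and causal Wasserstein distances and, for continuous limits, optimal stopping problems all lead to one notion of convergence for laws of continuous-time processes. We give a short proof of their theorem. Each mode of convergence is compared with a single inequality for the $L^2$-norms of conditional expectations, and the required bicausal couplings are obtained from ordinary ones by resampling the future finitely many times. The proof needs neither a compactness theorem for filtered processes nor the discrete-time theory.

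\medskip
\noindent\emph{keywords:} adapted topologies, causal transport, prediction process, optimal stopping
\end{abstract}

\maketitle

\section{Introduction}

Two stochastic processes can have nearly the same law and yet reveal their future at very different times. For instance, a tiny early displacement of the path may announce the sign of a large later move. The weak topology does not register this, although the values of stopping and control problems depend on it.

Finer topologies were therefore proposed by Aldous \cite{Al81}, Hoover--Keisler \cite{HoKe84,Ho91} and Hellwig \cite{He96}, and in the language of optimal transport by Pflug--Pichler \cite{PfPi12} and Lassalle \cite{La18}, among others. The first main theorem of Bartl, Beiglb\"ock, Pammer, Schrott and Zhang \cite[Theorem~1.1]{BBPSZ} says that suitable continuous-time versions of these topologies coincide. This article contains a direct proof of that theorem.

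\subsection{The topologies under comparison}

We follow the setting of \cite{BBPSZ}. The path space $\X$ is either $D([0,1];\R^d)$ with the $J_1$-topology or $C([0,1];\R^d)$, and $\dX$ is a complete compatible metric. Let $X$ be the canonical process. For $\Q\in\prob(\X)$, let $(\F^\Q_t)$ be the right-continuous, $\Q$-completed filtration generated by $X$, with $\F^\Q_t:=\F^\Q_1$ for $t>1$. We consider a sequence $(\P^n)_n$ and a candidate limit $\P$ in $\prob(\X)$.

\medskip\noindent
{\bf Aldous' and Hoover--Keisler's topologies.}
For a separable metrizable space $S$, the Meyer--Zheng topology on $D([0,1];S)$ is that of convergence in measure w.r.t.\ $m:=\mathrm{Leb}+\delta_1$. Put $\mathsf M_0:=\X$ and $\mathsf M_{r+1}:=D([0,1];\prob(\mathsf M_r))$, the latter with the Meyer--Zheng topology. Starting from $\pp^0(\Q):=X$, the iterated prediction processes are the \cadlag{} versions of
\[
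\pp^{r+1}_t(\Q):=\law_\Q\big(\pp^r(\Q)\,\big|\,\F_t^\Q\big),\qquad t\in[0,1].
\]
Write $\pp:=\pp^1$ and $\pp^\infty_t:=(\pp^r_t)_{r\ge1}$. Convergence in the \emph{Aldous$_{\rm MZ}$ topology} means convergence in law of $(X_t,\pp_t)_{t\in[0,1]}$. Convergence in the \emph{Hoover--Keisler topology} means convergence in law of $(\pp^\infty_t)_{t\in[0,1]}$. In both cases the paths carry the Meyer--Zheng topology.

\medskip\noindent
{\bf Hellwig's topology.}
Let $\F^\P_{t-}$ be generated by $X_0$, the $X_s$ with $s<t$, and the $\P$-null sets. Put
\[
T:=\{t\in[0,1):\F^\P_{t-}=\F^\P_t\}\cup\{1\}.
\]
Inside $(0,1)$ these are the continuity points of \cite{BBPSZ}, see Lemma~\ref{lem:T}. Convergence in \emph{Hellwig's topology} means that $\law_{\P^n}(\pp_t(\P^n))\to\law_\P(\pp_t(\P))$ for each $t\in T$.

\medskip\noindent
{\bf Causal and adapted Wasserstein distances.}
Let $(X,Y)$ be the coordinates on $\X\times\X$. A coupling $\pi\in\cpl(\P,\Q)$ is \emph{$\eps$-causal} from $\P$ to $\Q$ if, for each $t$, the $\sigma$-algebra $\F^\Q_t$ of the second coordinate is conditionally independent of $X$ given the $\sigma$-algebra $\F^\P_{t+\eps}$ of the first. It is \emph{$\eps$-bicausal} if it is also $\eps$-causal from $\Q$ to $\P$. For $p\ge1$ and laws in $\prob_p(\X)$, that is, laws integrating $\dX^p(0,X)$, put
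\[
\CW_p(\P,\Q):=\inf\big\{\eps+\E_\pi[\dX^p(X,Y)]^{1/p}:\ \eps>0,\ \pi\text{ is $\eps$-causal from $\P$ to $\Q$}\big\}.
\]
The same infimum over $\eps$-bicausal couplings is $\AW_p(\P,\Q)$. Finally, $\SCW_p(\P,\Q)$ is the maximum of $\CW_p(\P,\Q)$ and $\CW_p(\Q,\P)$.

\medskip\noindent
{\bf Optimal stopping.}
A \emph{cost} is a bounded Borel function $\varphi\colon\X\times[0,1]\to\R$ such that $\varphi(x,s)$ depends only on $s$ and $x|_{[0,s]}$, and $\varphi$ is continuous at every point $(x,s)$ for which $x$ is a continuous path. This is the class of \cite[Assumption~4.2]{BBPSZ}. We set
\[
\OS(\Q,\varphi):=\inf_\tau\E_\Q[\varphi(X,\tau)],
\]
where $\tau$ runs through the $[0,1]$-valued stopping times of $(\F^\Q_t)$.

\subsection{The equivalence theorem}

Write $E_t:=\E_\P[\,\cdot\,|\F^\P_t]$ and $E^n_t:=\E_{\P^n}[\,\cdot\,|\F^{\P^n}_t]$. The norms of $L^2(\P)$ and $L^2(\P^n)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_n$. We shall compare everything with the condition
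\begin{equation}\label{star}\tag{$\star$}
\P^n\to\P\text{ weakly,}\quad\text{and}\quad
\limsup_n\|E^n_tf\|_n\le\|E_tf\|\quad\text{for all }t\in[0,1],\ f\in C(\X;[0,1]).
\end{equation}
It says that, asymptotically, $f(X)$ cannot be predicted better under $\P^n$ than under $\P$. By \emph{convergence of moments} we mean $\E_{\P^n}[\dX^p(0,X)]\to\E_\P[\dX^p(0,X)]$.

\begin{theorem}\label{thm:main}
For $p\in[1,\infty)$ and $\P,\P^1,\P^2,\ldots\in\prob_p(\X)$, the following statements are equivalent.
\begin{enumerate}
\item[\rm(o)] Condition \eqref{star} holds, and the moments converge.
\item[\rm(i)] $\P^n\to\P$ in the Aldous$_{\rm MZ}$ topology, and the moments converge.
\item[\rm(ii)] $\P^n\to\P$ in the Hoover--Keisler topology, and the moments converge.
\item[\rm(iii)] $\P^n\to\P$ in Hellwig's topology, and the moments converge.
\item[\rm(iv)] $\AW_p(\P^n,\P)\to0$.
\item[\rm(v)] $\SCW_p(\P^n,\P)\to0$.
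\item[\rm(vi)] $\CW_p(\P,\P^n)\to0$.
\end{enumerate}
If $\P$ is carried by the continuous paths, they are also equivalent to each of the following.
\begin{enumerate}
\item[\rm(vii)] $\OS(\P^n,\varphi)\to\OS(\P,\varphi)$ for all costs $\varphi$, and the moments converge.
\item[\rm(vii$'$)] $\OS(\P^n,\varphi)\to\OS(\P,\varphi)$ for all continuous costs $\varphi$, the moments converge, and $X_1-X_{1-}\to0$ in $\P^n$-probability.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:endpoints}
The formulation in \cite{BBPSZ} needs some care at both ends of the time interval.
\begin{enumerate}[(a)]
\item The optimal stopping topology is defined there through continuous costs. For $\X=C([0,1];\R^d)$ this is exactly (vii), and (vii$'$) is the same statement. On Skorokhod space, continuous costs do not see a jump at time $1$, and (vii$'$) without its last clause does not even imply weak convergence (Example~\ref{ex:one}). We therefore prove both natural corrections, (vii) and (vii$'$).
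\item Time $0$ cannot always count as a continuity point in Hellwig's topology, although prediction processes are right-continuous (Example~\ref{ex:zero}). Our proof works both with the set $T$ above and with $T\setminus\{0\}$.
\end{enumerate}
\end{remark}

The proof rests on three observations. First, expanding a square shows that under \eqref{star} conditional laws converge in probability whenever the paths do, no matter how the paths are coupled. Because the coupling is arbitrary, this statement can be iterated, which gives the Hoover--Keisler topology. Second, if two coupled paths are both resampled after time $t$, the first observation allows us to keep them close. Doing so along a grid turns any coupling into an $\eps$-bicausal one. Third, $\|E_tf\|$ is determined by the problems in which one pays either a constant at time $t$ or $f(X)$ at time $1$, and these are approximated by explicit costs.

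\subsection{Related literature}

In discrete time, the equality of the adapted topologies is due to Backhoff-Veraguas, Bartl, Beiglb\"ock and Eder \cite{BBBE}. Pammer \cite{Pa24} rederived it by extracting subsequences in the space of filtered processes and identifying their limits. The continuous-time proof in \cite{BBPSZ} follows this pattern. It uses the Prohorov theorem for adapted distributions and the canonical representatives of \cite{Ho91,BPSZ}, compactness and gluing of $\eps$-causal couplings, and the discrete-time results of \cite{BBP}. For optimal stopping it also uses the Baxter--Chacon and minimax theorems. None of these enters below. That machinery also yields theorems on general filtrations, such as the description of the $\AW_p$-completion, which we do not reprove. For recent work on the same distance and on related time shifts, see \cite{JiLi26}.

Several of our ingredients have precedents. Proposition~\ref{prop:key} is an instance of the principle that weak convergence and convergence of norms imply strong convergence. Norms of conditional expectations are a classical test for the convergence of $\sigma$-algebras \cite{Ku74,BeTo18}, and second moments serve to identify limits in \cite{Pa24}. That the information of a naturally filtered limit is asymptotically available to its approximations is known from the theory of convergence of filtrations, see \cite{Ho91,CMS} and \cite[Section~2]{KcPr11}. Building bicausal couplings from couplings of one-step kernels is standard in discrete time \cite{PfPi12,BBLZ}; compare also the adapted Skorokhod representations in \cite{Ho91,BPS}. Lemma~\ref{lem:resample} is a variant of this construction which acts on entire paths, so that no discretization of $\X$ is needed. Stopping problems with two dates are used as tests in \cite{BBBE,BBPSZ}. The implication (iv)$\Rightarrow$(vii) is already short in \cite{BBPSZ}, and we reproduce the argument given there.

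\subsection{Organization of the article}

Section~\ref{sec:bg} collects notation and standard facts. The equivalence of (o) with (i)--(iii) is proved in Section~\ref{sec:pp}, with (iv)--(vi) in Section~\ref{sec:AW}, and with (vii) in Section~\ref{sec:OS}. Appendix~\ref{sec:app} treats (vii$'$) and the two examples.

\section{Notation and background}\label{sec:bg}

Random variables on $\X$ are always represented by Borel versions. That the prediction processes are well defined is presupposed by the statement of Theorem~\ref{thm:main}; see \cite{BPSZ} for their construction. Apart from basic martingale theory and basic properties of the $J_1$-topology \cite[Section~12]{Bi99}, we use two textbook facts.

\begin{enumerate}[(F1)]
\item If $S$ is separable and metrizable, then so is $\prob(S)$, and weak convergence is determined by countably many functions $h\in C(S;[0,1])$ \cite[Section~II.6]{Par67}. By a diagonal argument, random measures $\mu_n$ on $S$ thus converge in probability to $\mu$ once $\int h\,d\mu_n\to\int h\,d\mu$ in probability for each $h\in C(S;[0,1])$.
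\item The distance $\W(\mu,\nu):=\min_{\pi\in\cpl(\mu,\nu)}\E_\pi[\dX(X,Y)\wedge1]$ metrizes weak convergence on $\prob(\X)$. There is a Borel map $(\mu,\nu)\mapsto\gamma(\mu,\nu)$ which selects a minimizer \cite[Corollaries~6.13 and~5.22]{Vi09}.
\end{enumerate}

Call a sequence $\pi_n\in\cpl(\P,\P^n)$ \emph{shrinking} if $\E_{\pi_n}[\dX(X,Y)\wedge1]\to0$. By (F2), such a sequence exists if and only if $\P^n\to\P$ weakly. A \emph{realization} consists of random paths $\xi,\xi^1,\xi^2,\ldots$ on one probability space, with laws $\P,\P^1,\P^2,\ldots$, such that $\xi^n\to\xi$ in probability. Every shrinking sequence comes from a realization with $\law(\xi,\xi^n)=\pi_n$: draw $\xi$ first, and then draw each $\xi^n$ from the disintegration of $\pi_n$ given $\xi$.

By the definition of conditional independence, $\pi\in\cpl(\P,\Q)$ is $\eps$-causal from $\P$ to $\Q$ if and only if $\E_\pi[g(Y)|X]$ is $\F^\P_{t+\eps}$-measurable for all $t$ and all bounded $\F^\Q_t$-measurable $g$. Equivalently, for all such $t,g$ and all bounded Borel $f$,
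\begin{equation}\label{eq:causal}
\E_\pi\big[(f-E_{t+\eps}f)(X)\,g(Y)\big]=0.
\end{equation}
We also use that $t\mapsto E_tf$ is right-continuous in $L^2(\P)$ and that $t\mapsto\|E_tf\|$ is nondecreasing. For $t=1$, the inequality in \eqref{star} follows from weak convergence.

\begin{lemma}\label{lem:T}
\begin{enumerate}[\rm(a)]
\item The set $[0,1]\setminus T$ is countable.
\item For $t\in T$, the $\sigma(X_s:s\le t)$-measurable functions in $C_b(\X)$ are dense in $L^2(\F^\P_t)$.
\item A time $t\in(0,1)$ lies in $T$ if and only if $s\mapsto\law_\P(\pp^\infty_s(\P))$ is continuous at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subspaces $L^2(\F^\P_t)\ominus L^2(\F^\P_{t-})$ of the separable space $L^2(\P)$ are pairwise orthogonal.

(b) For $t=1$ this is the density of $C_b(\X)$. For $t<1$, the $\sigma$-algebra $\F^\P_t=\F^\P_{t-}$ is generated, up to null sets, by the continuous maps $x\mapsto x(0)$ and $x\mapsto\int_0^rx(u)\,du$, $r\le t$. Bounded continuous functions of finitely many of these maps are dense in $L^2(\F^\P_t)$.

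(c) If $t\in T$, then $s\mapsto E_sg$ is $L^2$-continuous at $t$ for every bounded $g$. By (F1), $s\mapsto\pp^\infty_s(\P)$ is then continuous in probability at $t$. Conversely, continuity of the law makes $s\mapsto\|E_sf\|$ continuous at $t$ for all $f\in C_b(\X)$. The projections of $f$ onto $L^2(\F^\P_{t-})$ and $L^2(\F^\P_t)$ then have equal norms, so they agree. By density, $t\in T$.
\end{proof}

\section{Convergence of prediction processes}\label{sec:pp}

In this section we prove that (o), (i), (ii) and (iii) are equivalent. The following proposition is the only place where the inequality in \eqref{star} serves as a hypothesis.

\begin{proposition}\label{prop:key}
Assume \eqref{star} and fix any realization. Let $Z,Z^n$ be Borel maps from $\X$ to a separable metrizable space $S$ such that $Z^n(\xi^n)\to Z(\xi)$ in probability. Then, for each $t\in T$,
\[
\law_{\P^n}(Z^n|\F^{\P^n}_t)(\xi^n)\to\law_\P(Z|\F^\P_t)(\xi)\quad\text{in probability.}
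\]
\end{proposition}

\begin{proof}
By (F1) it suffices to prove the following: if $g_n,g\colon\X\to[0,1]$ are Borel and $g_n(\xi^n)\to g(\xi)$ in probability, then $(E^n_tg_n)(\xi^n)\to(E_tg)(\xi)$ in $L^2$.

Let $\eta>0$. Choose $f\in C(\X;[0,1])$ with $\|g-f\|\le\eta$. By Lemma~\ref{lem:T}(b), choose a $\sigma(X_s:s\le t)$-measurable $h\in C_b(\X)$ with $\|E_tf-h\|\le\eta$. Since $h$ is $\F^{\P^n}_t$-measurable,
\[
\|E^n_tf-h\|_n^2=\|E^n_tf\|_n^2-2\,\E_{\P^n}[fh]+\E_{\P^n}[h^2],
\]
and the same identity holds under $\P$. Hence \eqref{star} gives $\limsup_n\|E^n_tf-h\|_n\le\|E_tf-h\|\le\eta$. Moreover, $\|g_n-f\|_n\to\|g-f\|\le\eta$ by bounded convergence along the realization. As conditional expectations are contractions, we obtain
\[
\limsup_n\|E^n_tg_n-h\|_n\le2\eta\qquad\text{and}\qquad\|E_tg-h\|\le2\eta.
\]
Since $h(\xi^n)\to h(\xi)$ in $L^2$, the $L^2$-distance between $(E^n_tg_n)(\xi^n)$ and $(E_tg)(\xi)$ has limit superior at most $4\eta$.
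\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(o)}$\Leftrightarrow${\rm(i)}$\Leftrightarrow${\rm(ii)}$\Leftrightarrow${\rm(iii)}]
The moment condition appears in all four statements and can be ignored.

Assume \eqref{star} and fix a realization. If \cadlag{} processes with values in a separable metric space $(S,\rho)$ converge in probability at every $t\in T$, then they converge in probability for the Meyer--Zheng metric $\int(\rho\wedge1)\,dm$. This follows from Fubini's theorem and dominated convergence, because $T$ has full $m$-measure. Starting from $\xi^n\to\xi$, induction on $r$ and Proposition~\ref{prop:key} therefore show that, for all $r\ge1$,
\[
\pp^r_t(\P^n)(\xi^n)\to\pp^r_t(\P)(\xi)\quad(t\in T)
\qquad\text{and}\qquad
\pp^r(\P^n)(\xi^n)\to\pp^r(\P)(\xi)\ \text{ in }\mathsf M_r,
\]
both in probability. The case $r=1$ gives (iii). It also gives (i), since $J_1$-convergence implies Meyer--Zheng convergence. Taking all $r$ together, $\pp^\infty_t$ converges in probability for each $t\in T$, which gives (ii).

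Conversely, assume (i), (ii) or (iii). In each case $\pp_1=\delta_X$ converges in law, so $\P^n\to\P$ weakly. Fix $f\in C(\X;[0,1])$ and $t<u\le1$. In each case we also have
\[
\int_t^u\|E^n_sf\|_n^2\,ds\to\int_t^u\|E_sf\|^2\,ds.
\]
Under (iii) the integrands converge for $s\in T$. Under (i) or (ii), we use that the functional $z\mapsto\int_t^u(\int f\,dz_s)^2\,ds$ is bounded and continuous on $\mathsf M_1$. The integrands are nondecreasing in $s$, so $\limsup_n\|E^n_tf\|_n\le\|E_uf\|$. Letting $u\downarrow t$ yields \eqref{star}.
\end{proof}

\section{The adapted Wasserstein distance}\label{sec:AW}

We now construct $\eps$-bicausal couplings and prove that (o), (iv), (v) and (vi) are equivalent. For $\pi\in\cpl(\P,\Q)$ and $t\in[0,1]$, define
\[
R_t\pi:=\int\gamma\big(\pp_t(\P)(x),\,\pp_t(\Q)(y)\big)\,\pi(dx,dy),
\]
with $\gamma$ as in (F2). Thus both paths are kept up to time $t$, and their futures are drawn anew from the respective conditional laws, coupled optimally. By the tower property $R_t\pi\in\cpl(\P,\Q)$, and by construction
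\begin{equation}\label{eq:cost}
\E_{R_t\pi}[\dX(X,Y)\wedge1]=\E_\pi\big[\W\big(\pp_t(\P)(X),\pp_t(\Q)(Y)\big)\big].
\end{equation}

\begin{lemma}\label{lem:resample}
Suppose that $\{t_1<\dots<t_N\}\subseteq[0,1]$ meets $[t,t+\eps]$ for every $t\in[0,1]$. Then $R_{t_N}\cdots R_{t_1}\pi$ is $\eps$-bicausal for every $\pi\in\cpl(\P,\Q)$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and Borel, and let $g$ be bounded and $\F^\Q_s$-measurable. For $\Q$-a.e.\ $y$, the measure $\pp_s(\Q)(y)$ is carried by $\{g=g(y)\}$. Hence, for every $\pi'\in\cpl(\P,\Q)$,
\begin{equation}\label{eq:R}
\E_{R_s\pi'}[f(X)\,g(Y)]=\E_{\pi'}[(E_sf)(X)\,g(Y)].
\end{equation}
Put $\pi^0:=\pi$ and $\pi^j:=R_{t_j}\pi^{j-1}$. Given $t$, choose $k$ with $t\le t_k\le t+\eps$. Let $g$ be bounded and $\F^\Q_t$-measurable, and let $\tilde f:=f-E_{t+\eps}f$. Applying \eqref{eq:R} for $s=t_N,\ldots,t_k$ in turn gives
\[
\E_{\pi^N}[\tilde f(X)\,g(Y)]=\E_{\pi^{k-1}}\big[(E_{t_k}\cdots E_{t_N}\tilde f)(X)\,g(Y)\big]=0,
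\]
because $E_{t_k}\cdots E_{t_N}\tilde f=E_{t_k}\tilde f=0$. This is \eqref{eq:causal}. The same argument applies with the two coordinates exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(o)}$\Rightarrow${\rm(iv)}$\Rightarrow${\rm(v)}$\Rightarrow${\rm(vi)}$\Rightarrow${\rm(o)}]
Assume (o). If $(\pi_n)_n$ is shrinking and $t\in T$, then $(R_t\pi_n)_n$ is shrinking as well. This follows from \eqref{eq:cost} and Proposition~\ref{prop:key}, applied with $Z=Z^n=X$ to a realization of $(\pi_n)_n$.

Given $\eps>0$, choose $t_1<\dots<t_N=1$ in $T$ as in Lemma~\ref{lem:resample}, and take any shrinking sequence $(\pi_n)_n$. The couplings $\bar\pi_n:=R_{t_N}\cdots R_{t_1}\pi_n$ are then shrinking and $\eps$-bicausal. Weak convergence and convergence of moments make $\dX^p(0,X)$ uniformly integrable under the laws $\P^n$. Hence $\E_{\bar\pi_n}[\dX^p(X,Y)]\to0$, and $\limsup_n\AW_p(\P,\P^n)\le\eps$. This proves (iv).

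The implications (iv)$\Rightarrow$(v)$\Rightarrow$(vi) hold since $\CW_p\le\SCW_p\le\AW_p$ and the last two are symmetric.

Assume (vi). There are $\eps_n\to0$ and $\eps_n$-causal couplings $\pi_n$ from $\P$ to $\P^n$ with $\E_{\pi_n}[\dX^p(X,Y)]\to0$. So $\P^n\to\P$ weakly, and the moments converge by Minkowski's inequality. Fix $t$ and $f\in C(\X;[0,1])$, and put $g_n:=E^n_tf$. Since $(\pi_n)_n$ is shrinking, $\E_{\pi_n}|f(X)-f(Y)|\to0$. Together with \eqref{eq:causal} this gives
\[
\|g_n\|_n^2=\E_{\pi_n}[f(Y)g_n(Y)]
=\E_{\pi_n}[(E_{t+\eps_n}f)(X)\,g_n(Y)]+o(1)
\le\tfrac12\|E_{t+\eps_n}f\|^2+\tfrac12\|g_n\|_n^2+o(1).
\]
As $\|E_{t+\eps_n}f\|\to\|E_tf\|$, condition \eqref{star} follows.
\end{proof}

\section{Optimal stopping}\label{sec:OS}

Throughout this section, $\P$ is carried by the continuous paths. We first show that (iv) implies (vii), following \cite[Section~4]{BBPSZ}.

\begin{lemma}\label{lem:transfer}
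Let $\Q,\Q'\in\prob(\X)$, let $\pi$ be $\eps$-causal from $\Q$ to $\Q'$, and let $\tau$ be a stopping time of $(\F^{\Q'}_t)$. Then $\sigma:=(\tau(Y)+\eps)\wedge1$ satisfies $\OS(\Q,\varphi)\le\E_\pi[\varphi(X,\sigma)]$ for every cost $\varphi$.
\end{lemma}

\begin{proof}
Let $A_t:=\pi(\sigma\le t\,|\,X)$ be a regular conditional distribution function. For $t<1$ we have $\{\sigma\le t\}=\{\tau(Y)\le t-\eps\}$, so $A_t$ is $\F^\Q_t$-measurable by causality. Also $A_1=1$. The quantiles $\sigma_u:=\min\{t:A_t\ge u\}$, $0<u<1$, are thus stopping times of $(\F^\Q_t)$, since $\{\sigma_u\le t\}=\{A_t\ge u\}$. Therefore
\[
\E_\pi[\varphi(X,\sigma)]=\int_0^1\E_\Q[\varphi(X,\sigma_u)]\,du\ge\OS(\Q,\varphi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(iv)}$\Rightarrow${\rm(vii)}]
We already know that the moments converge. Take a realization of a shrinking sequence of $\eps_n$-bicausal couplings, where $\eps_n\to0$. Apply Lemma~\ref{lem:transfer} to a $\frac1n$-optimal stopping time for whichever of $\P$ and $\P^n$ has the smaller value. This gives random times $\sigma_n,\tau_n$ with $|\sigma_n-\tau_n|\le\eps_n$ and
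\[
|\OS(\P,\varphi)-\OS(\P^n,\varphi)|\le\tfrac1n+\E\,|\varphi(\xi,\sigma_n)-\varphi(\xi^n,\tau_n)|.
\]
Almost surely, $\varphi$ is continuous at every point of the compact set $\{\xi\}\times[0,1]$. So the integrand tends to $0$ almost surely along each subsequence on which $\xi^n\to\xi$ almost surely. Bounded convergence completes the proof.
\end{proof}

For the converse we use costs which penalize stopping between a fixed time $t$ and time $1$.

\begin{lemma}\label{lem:twodates}
Let $F$ be a cost with values in $[0,1]$, and let $f:=F(\cdot,1)$, $t\in[0,1)$ and $a\in[0,1]$. Suppose that $\OS(\P^n,\varphi_k)\to\OS(\P,\varphi_k)$ for each of the costs
\[
\varphi_k(x,s):=\min\big\{a+k(s-t)^+,\ F(x,s)+k(1-s)\big\},\qquad k\in\mathbb N.
\]
Then
\begin{equation}\label{eq:concave}
\liminf_n\E_{\P^n}[a\wedge E^n_tf]\ge\E_\P[a\wedge E_tf].
\end{equation}
\end{lemma}

\begin{proof}
We have $\varphi_k(x,t)\le a$ and $\varphi_k(x,1)\le f(x)$. Stopping at $t$ if $E^n_tf\ge a$, and at $1$ otherwise, shows that $\OS(\P^n,\varphi_k)\le\E_{\P^n}[a\wedge E^n_tf]$. So the left-hand side of \eqref{eq:concave} is at least $\OS(\P,\varphi_k)$ for every $k$.

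Let $k$ be so large that $u:=t+\frac1k\le1-\frac1k$. For a continuous path $x$, put $\omega_k(x):=\sup_{s\ge1-1/k}|F(x,s)-f(x)|$. This lies in $[0,1]$ and tends to $0$ as $k\to\infty$. Checking the two terms of the minimum, we find
\[
\varphi_k(x,s)\ge a\quad\text{for }s\le u,\qquad\qquad\varphi_k(x,s)\ge f(x)-\omega_k(x)\quad\text{for }s>u.
\]
Hence every stopping time $\tau$ of $(\F^\P_s)$ satisfies
\[
\E_\P[\varphi_k(X,\tau)]+\E_\P[\omega_k]\ge\E_\P\big[a1_{\{\tau\le u\}}+(E_uf)1_{\{\tau>u\}}\big]\ge\E_\P[a\wedge E_uf].
\]
Take the infimum over $\tau$ and let $k\to\infty$. Since $E_uf\to E_tf$, we obtain \eqref{eq:concave}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(vii)}$\Rightarrow${\rm(o)}]
For $f\in C(\X;[0,1])$, the function $F(x,s):=f(x(\cdot\wedge s))$ is a cost, because $J_1$-convergence to a continuous path is uniform. Thus \eqref{eq:concave} holds for all such $f$, all $t<1$ and all $a\in[0,1]$. Taking $a=1$ and applying this to $f$ and $1-f$ shows that $\P^n\to\P$ weakly. Since $z^2=2z-2\int_0^1(a\wedge z)\,da$ for $z\in[0,1]$, we have
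\[
\|E^n_tf\|_n^2=2\,\E_{\P^n}[f]-2\int_0^1\E_{\P^n}[a\wedge E^n_tf]\,da,
\]
and likewise under $\P$. Now \eqref{eq:concave} and Fatou's lemma give \eqref{star}.
\end{proof}

\appendix

\section{The endpoints of the time interval}\label{sec:app}

It remains to treat (vii$'$). For $\X=C([0,1];\R^d)$ there is nothing to prove, so let $\X=D([0,1];\R^d)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(vii)}$\Rightarrow${\rm(vii$'$)}$\Rightarrow${\rm(o)}]
Statement (vii) implies weak convergence, and the map $x\mapsto x(1)-x(1-)$ is continuous and vanishes $\P$-a.s. This gives (vii$'$).

Assume (vii$'$). Let $\theta_sx$ be the path which equals $x$ on $[0,s)$ and $x(s-)$ on $[s,1]$, where $x(0-):=x(0)$. We claim that $(x,s)\mapsto\theta_sx$ is continuous at $(x,s)$ if $s\in\{0,1\}$ or if $x$ is continuous at $s$. Indeed, let $s_n\to s$, and let $x_n\circ\lambda_n\to x$ uniformly for time changes $\lambda_n\to\mathrm{id}$. With $r_n:=\lambda_n^{-1}(s_n)\to s$, we have $(\theta_{s_n}x_n)\circ\lambda_n=\theta_{r_n}(x_n\circ\lambda_n)$. Hence
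\[
\|(\theta_{s_n}x_n)\circ\lambda_n-\theta_sx\|_\infty\le\|x_n\circ\lambda_n-x\|_\infty+\|\theta_{r_n}x-\theta_sx\|_\infty,
\]
which tends to $0$ in each of the stated cases.

For $f\in C(\X;[0,1])$, put
\[
F(x,s):=\int_1^2f(\theta_{s^v}x)\,dv.
\]
If $s\in\{0,1\}$, then $s^v=s$. Otherwise $x$ is continuous at $s^v$ for all but countably many $v$. So $F$ is continuous by dominated convergence, and it is a cost because $s^v\le s$. The corresponding $\varphi_k$ are continuous too, and Lemma~\ref{lem:twodates} gives \eqref{eq:concave} for $F(\cdot,1)=f\circ\theta_1$.

Note that $\theta_1X=X$ holds $\P$-a.s. Taking $a=1$ therefore shows that the law of $\theta_1X$ under $\P^n$ converges to $\P$. The usual Skorokhod distance between $X$ and $\theta_1X$ is at most $|X_1-X_{1-}|$, which tends to $0$ in $\P^n$-probability. Hence $(X,\theta_1X)$ under $\P^n$ converges in law to $(X,X)$ under $\P$, and so $\E_{\P^n}|f-f\circ\theta_1|\to0$. Consequently \eqref{eq:concave} holds for $f$ itself. As in the last proof of Section~\ref{sec:OS}, this implies \eqref{star}.
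\end{proof}

We close with the examples announced in Remark~\ref{rem:endpoints}. In both, $d=1$.

\begin{example}\label{ex:one}
Let $\dX$ be the complete metric of \cite[Section~12]{Bi99}, for which $\dX(0,z)=\|z\|_\infty$. Put $x(t):=1-t$ and $y:=x+1_{\{1\}}$, and let $\P:=\delta_x$ and $\P^n:=\delta_y$ for all $n$. All $p$-th moments equal $1$. A continuous cost satisfies $\varphi(x,s)=\varphi(y,s)$ for $s<1$, and hence also for $s=1$. Thus $\OS(\P^n,\varphi)=\OS(\P,\varphi)$ for all continuous costs, but $\P^n$ does not converge weakly to $\P$.
\end{example}

\begin{example}\label{ex:zero}
Let $V$ be a symmetric random sign. Let $\P$ and $\P^n$ be the laws of $t\mapsto Vt$ and $t\mapsto V(t-\frac1n)^+$. Then $\F^\P_0=\F^\P_1$, so $s\mapsto\pp^\infty_s(\P)$ is constant. Statement (o) holds, since $\|E^n_tf\|_n\le\|f\|_n\to\|f\|=\|E_tf\|$. However, $\F^{\P^n}_0$ is trivial. So $\pp_0(\P^n)=\P^n$ converges to the constant $\P$, whereas $\pp_0(\P)=\delta_X$.
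\end{example}

\end{document}
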